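\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ve{\varepsilon}
\newcommand\mcB{\mathcal B}
\newcommand\mcE{\mathcal E}
\newcommand\mcS{\mathcal S}
\newcommand\mcO{\mathcal O}
\newcommand\ek{e_{\mathrm{kin}}}
\newcommand\ep{e_{\mathrm{pot}}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{lemma}[assumption]{Lemma}

\begin{document}

\title[A Short Proof of the Kinetic Limit]{A Short Proof of the Kinetic
Limit for Stochastically Perturbed Lattice Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Basile, Olla and Spohn that the
Wigner function of a harmonic lattice with weak conservative noise
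converges to the solution of a linear Boltzmann equation. A virial
correction of order $\ve$ closes the equation for the Wigner function.
The closed equation is solved before taking the limit, which then involves
the initial data only. The proof covers pinned and unpinned lattices in
every dimension and needs no compactness argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Energy transport in anharmonic chains, such as the Fermi-Pasta-Ulam chain,
is still largely beyond rigorous analysis. A tractable substitute,
introduced in \cite{BBO}, keeps the harmonic Hamiltonian
\begin{equation}\label{H}
H(p,q)=\frac12\sum_{y\in\Z}p_y^2
+\frac12\sum_{y,y'\in\Z}\alpha(y-y')q_yq_{y'}
\end{equation}
and models the nonlinearity by a noise which conserves energy and momentum.
Basile, Olla and Spohn \cite{BOS} studied this system for a noise of
strength $\ve\gamma$, on distances and times of order $\ve^{-1}$. Their
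main result, \cite[Theorem 5]{BOS}, states that as $\ve\to0$ the Wigner
function converges to the solution of
\begin{equation}\label{informal}
\partial_tW+\frac{\omega'(k)}{2\pi}\,\partial_xW
=\gamma\int_\T dk'\,R(k,k')\big(W(x,k',t)-W(x,k,t)\big),
\end{equation}
where $\omega$ is the dispersion relation and $R$ an explicit kernel. For
the unpinned chain this equation leads to superdiffusion of the energy
\cite{JKO09}.

The derivation of (\ref{informal}) meets two obstacles. The equation for
the Wigner function is not closed, and without pinning $\omega$ has a
corner at $k=0$. In \cite{BOS} the first is handled by deriving a second
evolution equation, for the correlations $\langle\psi\psi\rangle$ of the
wave field. For the second, one proves that energy does not concentrate at
$k=0$ at positive times and combines this with Taylor estimates on
$\omega$. The limit is then obtained from weak compactness and the
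positivity of limit points. Saito, Sasada and Suda \cite{SSS} follow the
compactness scheme for a chain in a magnetic field.

Closest to the present paper is the work of Komorowski and
St\c{e}pie\'n \cite{KS}. They write the noise in Fourier variables and
obtain rates of convergence from Duhamel's formula for the dual of
(\ref{informal}). They still need the second evolution equation, and in the
unpinned case they assume a negative moment in $k$ of the initial energy
spectrum, which is more than is required in \cite{BOS}. A Duhamel argument
is also used in \cite{KO}, for a chain with a thermostat and under
pointwise bounds on the initial data.

Our proof rests on two observations. First, the term which prevents closure
is the collision operator applied to the difference of kinetic and
potential energy, and this difference is the time derivative of the virial
$qp$. The virial is linear in $p$, so the noise merely damps it. It can
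therefore be absorbed in the observable, and no second collision term has
to be computed. Second, there is no need to replace the difference quotient
of $\omega$ by $\omega'$ inside the evolution equation. For each spatial
frequency the closed equation has a bounded generator, and we exponentiate
it as it stands. The corner of $\omega$ is then seen by the initial data
only, where it is controlled by hypothesis. This removes the estimate near
$k=0$ at positive times, the Taylor estimates, and the compactness and
positivity arguments.

Several ingredients are borrowed. The Fourier form of the noise and the use
of duality are as in \cite{KS}. That the unclosed term measures the failure
of equipartition is pointed out in \cite{JKO15,BBJKO}, and the boundedness
of $R/\omega$ is exploited already in \cite{BOS}. Adding a small corrector
to an observable is the perturbed test function method \cite{Ku,PSV}. The
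only results we use without proof are textbook facts, the least elementary
being existence and It\^o's formula for linear stochastic equations in
Hilbert space.

Sections \ref{sec:model} and \ref{sec:wigner} describe the chain and state
the theorems. These are proved in section \ref{sec:proof}, and section
\ref{sec:d} treats higher dimensions. The results of \cite{BOS} on
translation invariant states are not reconsidered here.

\section{The model in one dimension}
\label{sec:model}

Let $\T=\R/\Z$ and let $|k|$ be the distance of $k\in\T$ from $0$. We write
$\hat a(k)=\sum_ye^{-2\pi iky}a_y$ for the Fourier transform, a tilde for
its inverse, and a star for complex conjugation.

\begin{assumption}\label{ass}
The coupling $\alpha$ in (\ref{H}) is real, even and exponentially
decaying. Either $\hat\alpha>0$ on $\T$ \emph{(pinning)}, or
$\hat\alpha(k)>0$ for $k\ne0$, $\hat\alpha(0)=0$ and $\hat\alpha''(0)>0$
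\emph{(no pinning)}.
\end{assumption}

Let $\omega=\sqrt{\hat\alpha}$ and let $Z$ be its zero set, so that
$Z=\emptyset$ or $Z=\{0\}$. In the latter case, near the origin
$\omega(k)$ is $|k|$ times a smooth positive function. Hence in both cases
\begin{equation}\label{omega}
\omega\text{ is even and Lipschitz},\qquad
\omega\in C^1(\T\setminus Z),\qquad
\omega(k)\ge c_0|k|
\end{equation}
with $c_0>0$. Nothing else about $\omega$ will be used. On $Z$ we set
$\omega'=0$; any other real value would do.

The dynamics has generator $L=A+\ve\gamma S$, with $\gamma>0$ and
$0<\ve\le1$. Here $A$ is the Hamiltonian vector field of (\ref{H}) and
\begin{gather*}
S=\frac16\sum_{z\in\Z}Y_z^2,\\
Y_z=(p_z-p_{z+1})\partial_{p_{z-1}}+(p_{z+1}-p_{z-1})\partial_{p_z}
+(p_{z-1}-p_z)\partial_{p_{z+1}}.
\end{gather*}
In place of $q$ we use the real field $u=\tilde\omega*q$. The wave field is
$\psi=(u+ip)/\sqrt2$, and $H=\|\psi\|_2^2$. The Hamiltonian part acts by
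\begin{equation}\label{A}
A\hat u=\omega\hat p,\qquad A\hat p=-\omega\hat u,\qquad
A\hat\psi=-i\omega\hat\psi .
\end{equation}
Since $Y_z^2p_y=p_{z-1}+p_z+p_{z+1}-3p_y$ for $|y-z|\le1$, we have
$6Sp_y=p_{y-2}+2p_{y-1}-6p_y+2p_{y+1}+p_{y+2}$, that is
\begin{equation}\label{Sp}
S\hat p=-\phi\,\hat p,\qquad
\phi(k)=\tfrac43\sin^2(\pi k)+\tfrac23\sin^2(2\pi k).
\end{equation}

The process is the solution in $\ell_2\times\ell_2$ of
\begin{equation*}
du=\tilde\omega*p\;dt,\qquad
dp=(-\tilde\omega*u+\ve\gamma Sp)\,dt
+\sqrt{\ve\gamma/3}\,\sum_{z\in\Z}Y_zp\;dB_z,
\end{equation*}
with independent standard Brownian motions $B_z$. This linear equation has
bounded coefficients, as $\sum_z\|Y_zp\|_2^2\le12\|p\|_2^2$. Thus it has a
unique solution and It\^o's formula applies \cite[Chapters 4 and 7]{DZ}.
From $AH=Y_zH=0$ it follows that $\|\psi(t)\|_2$ is almost surely constant.

Let $\langle\cdot\rangle_\ve$ be the average over the noise and over an
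initial law of finite mean energy, which may depend on $\ve$. If $Q$ is a
continuous quadratic form in $(u,p)$, then so is $LQ$, and
\begin{equation}\label{dynkin}
\big\langle Q(t/\ve)\big\rangle_\ve-\big\langle Q(0)\big\rangle_\ve
=\int_0^tds\,\big\langle\ve^{-1}LQ(s/\ve)\big\rangle_\ve .
\end{equation}
Indeed, for a fixed initial configuration the stochastic integral in
It\^o's formula has a bounded integrand, hence mean zero.

\section{Wigner distribution and the Boltzmann equation}
\label{sec:wigner}

We keep the labels of \cite{BOS} for the conditions on the initial law. The
basic one is
\begin{itemize}
\item[(b3)] $\ve\big\langle\|\psi(0)\|_2^2\big\rangle_\ve\le E_0$ for some
constant $E_0$ and all $\ve$.
\end{itemize}
Conditions (b1) and (b2) of \cite{BOS}, the vanishing of
$\langle\psi\rangle_\ve$ and $\langle\psi\psi\rangle_\ve$ at time zero,
will not be needed. For $J\in\mcS=\mcS(\R\times\T)$, the Wigner
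distribution at macroscopic time $t$ is
\begin{multline*}
\langle J,W^\ve(t)\rangle=\frac\ve2\sum_{y,y'\in\Z}
\big\langle\psi(y',t/\ve)^*\psi(y,t/\ve)\big\rangle_\ve\\
\times\int_\T dk\,e^{2\pi ik(y'-y)}J\big(\ve(y+y')/2,k\big)^*.
\end{multline*}

Let $\mcB$ be the space of bounded Borel functions on $\T$, with the
supremum norm $\|\cdot\|$. We put $(f,\nu)=\int_\T f^*d\nu$ for $f\in\mcB$
and a complex measure $\nu$, and regard integrable functions as measures.
With $\widehat J(\xi,k)=\int dx\,e^{-2\pi i\xi x}J(x,k)$, Fourier inversion
gives
\begin{gather}
\langle J,W^\ve(t)\rangle=\int_\R d\xi\,
\big(\widehat J(\xi),\widehat W^\ve(t,\xi)\big),\label{fourier}\\
\widehat W^\ve(t,\xi,k)=\frac\ve2
\big\langle\hat\psi(k-\ve\xi/2,t/\ve)^*\,
\hat\psi(k+\ve\xi/2,t/\ve)\big\rangle_\ve .\notag
\end{gather}
By the Schwarz inequality, energy conservation and (b3),
\begin{equation}\label{bound}
\|\widehat W^\ve(t,\xi)\|_{L_1(\T)}\le\frac{E_0}2,\qquad
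|\langle J,W^\ve(t)\rangle|\le\frac{E_0}2\int_\R d\xi\,\|\widehat J(\xi)\|.
\end{equation}

The collision operator and its kernel are
\begin{gather}
Cf(k)=\int_\T dk'\,R(k,k')\big(f(k')-f(k)\big),\notag\\
R(k,k')=\tfrac83\big(\sin^2(2\pi k)\sin^4(\pi k')
+\sin^4(\pi k)\sin^2(2\pi k')\big).\label{R}
\end{gather}
Substituting $\sin^4(\pi k)=\sin^2(\pi k)-\frac14\sin^2(2\pi k)$, one
recovers the form of $R$ given in \cite{BOS} and finds
$\int dk'\,R(k,k')=\phi(k)$. Note that $R$ is symmetric, and even in each
variable.

The first result concerns the energy spectrum
$\mcE^\ve(t,k)=\widehat W^\ve(t,0,k)$. It is \cite[Theorem 4]{BOS} with an
error bound.

\begin{theorem}\label{th:hom}
Assume \emph{(b3)}. For every $T>0$ there is a constant $c$ such that
\[
\big|(f,\mcE^\ve(t))-(e^{\gamma tC}f,\mcE^\ve(0))\big|\le c\,\ve\|f\|,
\qquad f\in\mcB,\ t\in[0,T].
\]
Consequently, if $\mcE^\ve(0)$ converges to a measure $\mcE_0$ against
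continuous functions, or against all of $\mcB$, then $\mcE^\ve(t)$
converges in the same sense to the solution of
$\partial_t(f,\mcE(t))=\gamma(Cf,\mcE(t))$ with $\mcE(0)=\mcE_0$.
\end{theorem}

The main theorem requires one more condition. Let $Z_\rho$ be the open
$\rho$-neighbourhood of $Z$. It is empty for a pinned chain, so that the
condition is then void.
\begin{itemize}
\item[(b4)] $\displaystyle\lim_{\rho\to0}\,\limsup_{\ve\to0}
\int_{Z_\rho}dk\,\mcE^\ve(0,k)=0$.
\end{itemize}
For a measure $\mu$ on $\R\times\T$ we write
$\langle J,\mu\rangle=\int J^*d\mu$. Convergence of Wigner distributions
means convergence for each $J\in\mcS$.

\begin{theorem}\label{th:main}
Assume \emph{(b3)} and \emph{(b4)}, and let $W^\ve(0)$ converge to a
positive measure $\mu_0$. Then there is exactly one family of positive
tempered measures $\mu(t)$, $t\ge0$, such that for all $J\in\mcS$
\begin{equation}\label{be}
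\langle J,\mu(t)\rangle=\langle J,\mu_0\rangle+\int_0^tds\,
\Big\langle\frac{\omega'}{2\pi}\,\partial_xJ+\gamma CJ,\mu(s)\Big\rangle,
\end{equation}
and $W^\ve(t)$ converges to $\mu(t)$ for every $t\ge0$.
\end{theorem}

A solution of (\ref{be}) is provided by the phonon process described in
\cite{BOS}. Taking $J=e^{-\lambda x^2}$ in (\ref{bound}) and letting
$\lambda\to0$, we see that $\mu_0$ has mass at most $E_0/2$. Let $K(t)$ be
the jump process with the bounded generator $\gamma C$, and let
$X(t)=X(0)+\frac1{2\pi}\int_0^tds\,\omega'(K(s))$. If $(X(0),K(0))$ is
distributed according to $\mu_0$, the distribution of $(X(t),K(t))$
satisfies (\ref{be}) by Dynkin's formula. The integrand is continuous in
$s$, because a jump at a given time has probability zero. So the equation
also holds in differential form.

\section{Proof of theorems \ref{th:hom} and \ref{th:main}}
\label{sec:proof}

Fix $N,T>0$ and let $|\xi|\le N$, $t\in[0,T]$. Constants $c$, and those
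implied by $\mcO$, depend only on $\alpha,\gamma,E_0,N,T$.

\subsection{Action of the generator}
Set $k_\pm=k\pm\ve\xi/2$, and $h_\pm(k)=h(k_\pm)$ for any function $h$ on
$\T$. We consider the following functions of $k$, all quadratic in the
configuration:
\[
w=\hat\psi_-^*\hat\psi_+,\qquad
\ek=\tfrac12\hat p_-^*\hat p_+,\qquad
\ep=\tfrac12\hat u_-^*\hat u_+,\qquad
v=\hat u_-^*\hat p_+ .
\]
Thus $\widehat W^\ve(t,\xi)=\frac\ve2\langle w(t/\ve)\rangle_\ve$, while
$v$ is the virial multiplied by $\omega_-$. Expanding $w$ gives
\begin{equation}\label{split}
w=\ek+\ep+j,\qquad
j=\tfrac i2\big(\hat u_-^*\hat p_+-\hat p_-^*\hat u_+\big).
\end{equation}
Since $u$ and $p$ are real, $\hat p_\pm(-k)=\hat p_\mp(k)^*$ and likewise
for $u$. Hence $\ek$ is even in $k$ and $j$ is odd.

We write $a\simeq b$ if $\|a-b\|_{L_1(\T)}\le c\,\ve\|\psi\|_2^2$. Each of
the above functions has $L_1$ norm at most $2\|\psi\|_2^2$. In a Lipschitz
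coefficient or kernel acting on one of them we may therefore replace
$k_\pm$ by $k$, up to $\simeq$.

\begin{lemma}\label{lem:gen}
For finitely supported $\psi$,
\begin{align}
Aw&=-i(\omega_+-\omega_-)w,\label{Aw}\\
Lv&\simeq2\omega\,(\ek-\ep),\label{Lv}\\
Sw&\simeq Cw+C(\ek-\ep).\label{Sw}
\end{align}
\end{lemma}

\begin{proof}
Equation (\ref{Aw}) is immediate from (\ref{A}). As $S$ does not act on
$u$, (\ref{A}) and (\ref{Sp}) give
$Lv=2\omega_-\ek-2\omega_+\ep-\ve\gamma\phi_+v$, which proves (\ref{Lv}).

For the same reason $S\ep=0$ and $Sj\simeq-\phi j$. Moreover $-\phi j=Cj$,
because $j$ is odd and $R$ is even in $k'$. By (\ref{split}), it remains to
show that
\begin{equation}\label{Skin}
S\ek\simeq2C\ek .
\end{equation}
Inserting $p_y=\int dk'\,e^{2\pi ik'y}\hat p(k')$ in the definition of
$Y_z$, we get
\[
Y_z\hat p(k)=4i\int_\T dk'\,e^{2\pi iz(k'-k)}\,r(k,k')\,\hat p(k'),
\]
where
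\begin{align*}
r(k,k')&=\tfrac12\big(\sin(2\pi k)+\sin(2\pi k')-\sin(2\pi(k+k'))\big)\\
&=\sin(2\pi k)\sin^2(\pi k')+\sin^2(\pi k)\sin(2\pi k').
\end{align*}
We evaluate this at $k_\pm$ and shift the integration variable to $k'_\pm$,
so that the phase is the same for both signs. The product rule and
Parseval's identity in $z$ yield
\begin{align*}
S\ek+(\phi_-+\phi_+)\ek
&=\frac16\sum_{z\in\Z}(Y_z\hat p_-)^*\,Y_z\hat p_+\\
&=\frac{16}3\int_\T dk'\,r(k_-,k'_-)\,r(k_+,k'_+)\,\ek(k')\\
&\simeq\frac{16}3\int_\T dk'\,r(k,k')^2\,\ek(k').
\end{align*}
The cross term in $r^2$ is odd in $k'$ and does not contribute. The two
squares add up to $\frac38R$ by (\ref{R}). This proves (\ref{Skin}).
\end{proof}

\subsection{Proof of theorem \ref{th:hom}}
We prove the estimate for all $\xi$ at once. For $0\le\ve\le1$ define
\begin{equation}\label{G}
G^\ve_\xi f=i\delta^\ve_\xi f+\gamma Cf,\qquad
\delta^\ve_\xi(k)=\int_{-1/2}^{1/2}ds\;\xi\,\omega'(k+s\ve\xi).
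\end{equation}
Then $\delta^\ve_\xi=(\omega_+-\omega_-)/\ve$ for $\ve>0$, and
$\delta^0_\xi=\xi\omega'$. As operators on $\mcB$, the $G^\ve_\xi$ have
norm at most $c$. We shall use twice the following form of Gronwall's
lemma.

\begin{lemma}\label{lem:gron}
Let $G$ be a bounded operator on $\mcB$, and let $\nu_t$, $t\in[0,T]$, be a
measurable family of complex measures on $\T$ with uniformly bounded total
variation. If for all $f\in\mcB$ and $t\in[0,T]$
\begin{equation}\label{approx}
\Big|(f,\nu_t)-(f,\nu_0)-\int_0^tds\,(Gf,\nu_s)\Big|\le\eta\|f\|,
\end{equation}
then $|(f,\nu_t)-(e^{tG}f,\nu_0)|\le\eta\,e^{t\|G\|}\|f\|$.
\end{lemma}

\begin{proof}
The difference $\Delta_t(f)=(f,\nu_t)-(e^{tG}f,\nu_0)$ obeys
$|\Delta_t(f)|\le\eta\|f\|+\int_0^tds\,|\Delta_s(Gf)|$. Iterate this
inequality. After $n$ steps the remainder is at most a constant times
$(t\|G\|)^n/n!$, which tends to zero.
\end{proof}

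\begin{proposition}\label{prop:key}
Under \emph{(b3)}, for all $f\in\mcB$,
\begin{equation}\label{key}
\big|\big(f,\widehat W^\ve(t,\xi)\big)
-\big(e^{tG^\ve_\xi}f,\widehat W^\ve(0,\xi)\big)\big|\le c\,\ve\|f\|.
\end{equation}
\end{proposition}

\begin{proof}
We have $|Cf|\le2\phi\|f\|$, and $\phi\le c\,\omega$ by (\ref{omega}) and
(\ref{Sp}). So the function $g=Cf/(2\omega)$, set equal to $0$ on $Z$,
satisfies $\|g\|\le c\|f\|$. Consider the continuous quadratic form
\[
Q=(f,w)-\ve\gamma\,(g,v).
\]
By lemma \ref{lem:gen} and the symmetry of $C$,
\begin{align*}
\ve^{-1}LQ&=(i\delta^\ve_\xi f,w)+\gamma(f,Sw)-\gamma(g,Lv)\\
&=(G^\ve_\xi f,w)+\gamma\big(Cf-2\omega g,\,\ek-\ep\big)
+\mcO\big(\ve\|f\|\|\psi\|_2^2\big).
\end{align*}
This holds for finitely supported $\psi$, hence by continuity on all of
$\ell_2$. The middle term vanishes by the choice of $g$. Also
$Q=(f,w)+\mcO(\ve\|f\|\|\psi\|_2^2)$. We insert both expressions in
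(\ref{dynkin}) and multiply by $\ve/2$. By (b3) and energy conservation,
the result is (\ref{approx}) for $\nu_t=\widehat W^\ve(t,\xi)$, with
$G=G^\ve_\xi$ and $\eta=c\,\ve$. Lemma \ref{lem:gron} gives (\ref{key}).
\end{proof}

The estimate in theorem \ref{th:hom} is the case $\xi=0$. The convergence
follows because $e^{\gamma tC}$ preserves both $\mcB$ and the continuous
functions. \qed

\subsection{Proof of theorem \ref{th:main}}
A solution of (\ref{be}) was constructed in section \ref{sec:wigner}. We
show that every solution satisfies (\ref{key}) with $\ve=0$, and then
compare the two formulas.

\subsubsection{Uniqueness}
Let $\mu(t)$ be a positive solution and put
$\chi_\lambda(x)=\exp(-\lambda\sqrt{1+x^2})$. Since $C\chi_\lambda=0$ and
$|\chi_\lambda'|\le\lambda\chi_\lambda$, equation (\ref{be}) and Gronwall's
inequality give $\langle\chi_\lambda,\mu(t)\rangle\le e^{c\lambda t}E_0/2$.
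Letting $\lambda\to0$, we see that $\mu(t)$ has mass at most $E_0/2$. So we
can define
\[
\hat\mu(t,\xi,dk)=\int_{x\in\R}e^{-2\pi i\xi x}\mu(t,dx,dk).
\]
Now take $J=\chi_\lambda(x)e^{2\pi i\xi x}f(k)$ in (\ref{be}), with $f$
smooth, and let $\lambda\to0$. This gives (\ref{approx}) for
$\nu_t=\hat\mu(t,\xi)$, with $G=G^0_\xi$ and $\eta=0$. That identity is
stable under bounded pointwise limits of $f$, so it holds for all
$f\in\mcB$. By lemma \ref{lem:gron},
\begin{equation}\label{key0}
\big(f,\hat\mu(t,\xi)\big)=\big(e^{tG^0_\xi}f,\hat\mu(0,\xi)\big).
\end{equation}
As $N$ and $T$ are arbitrary, this determines $\mu(t)$.

\subsubsection{Convergence}
The second bound in (\ref{bound}) holds for $\mu(t)$ as well. It therefore
suffices to treat $J\in\mcS$ with $\widehat J(\xi)=0$ for $|\xi|\ge N$. Fix
$t$ and put
\[
F^\ve(\xi,\cdot)=e^{tG^\ve_\xi}\widehat J(\xi,\cdot),\qquad0\le\ve\le1.
\]
On $D=(-N,N)\times\T$ consider the complex measures
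$m^\ve=\widehat W^\ve(0,\xi,k)\,d\xi\,dk$ and
$m^0=d\xi\,\hat\mu(0,\xi,dk)$. Take $f=\widehat J(\xi)$ in (\ref{key}) and
(\ref{key0}) and integrate over $\xi$. In view of (\ref{fourier}), the
claim $\langle J,W^\ve(t)\rangle\to\langle J,\mu(t)\rangle$ becomes
\begin{equation}\label{goal}
\int_D(F^\ve)^*\,dm^\ve\longrightarrow\int_D(F^0)^*\,dm^0,
\end{equation}
which is a statement about the initial data.

The measures $m^\ve$ have total variation at most $NE_0$. By hypothesis
they converge to $m^0$ against $C_c^\infty(D)$, hence against its uniform
closure $C_0(D)$. Let $D_\rho=(-N,N)\times Z_\rho$. For $\ve N<\rho$ the
Schwarz inequality gives
\[
|m^\ve|(D_\rho)\le2N\int_{Z_{2\rho}}dk\,\mcE^\ve(0,k).
\]
By (b4), $\sigma(\rho)=\limsup_{\ve\to0}|m^\ve|(D_\rho)$ tends to zero with
$\rho$. Since $D_\rho$ is open, testing against $C_c(D_\rho)$ shows that
$|m^0|(D_\rho)\le\sigma(\rho)$ too.

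Next consider the bounded Borel functions of
$(\ve,\xi,k)\in[0,1]\times[-N,N]\times\T$ which are continuous at every
point with $k\notin Z$. They form a Banach algebra in the supremum norm. By
dominated convergence this algebra contains $\delta^\ve_\xi(k)$ and is
preserved by $C$. It contains $\widehat J$, and hence, summing the
exponential series, also $F^\ve(\xi,k)$.

Finally choose a continuous $\theta:\T\to[0,1]$ which vanishes near $Z$ and
equals $1$ outside $Z_\rho$. Then $\theta(k)F^\ve(\xi,k)$ is jointly
continuous on a compact set and vanishes at $\xi=\pm N$. Thus
$\theta F^\ve\to\theta F^0$ in $C_0(D)$, and (\ref{goal}) holds with
$\theta F$ in place of $F$. The remaining part $(1-\theta)F$ vanishes
outside $D_\rho$, so that
\[
\limsup_{\ve\to0}\Big|\int_D(F^\ve)^*\,dm^\ve-\int_D(F^0)^*\,dm^0\Big|
\le2\sigma(\rho)\sup|F|.
\]
Letting $\rho\to0$ proves (\ref{goal}). \qed

\section{Extension to higher dimensions}
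\label{sec:d}

Let $d\ge2$ and $q_y,p_y\in\R^d$ for $y\in\Z^d$, with components labelled
by $a,b$. The Hamiltonian is (\ref{H}) with scalar products. In assumption
\ref{ass} the condition $\hat\alpha''(0)>0$ is replaced by invertibility of
the Hessian at $0$. Then $\omega\ge c_0|k|$, and
$\nabla\omega=\nabla\hat\alpha/(2\omega)$ is bounded off $Z$, so
(\ref{omega}) remains true. With
$(\nabla_\ell p)_y=p_{y+e_\ell}-p_y$, the noise of \cite{BOS} is
\begin{gather*}
S=\frac1{d-1}\sum_{y\in\Z^d}\sum_{\ell=1}^d\sum_{a<b}
\big(X^{ab}_{y,\ell}\big)^2,\\
X^{ab}_{y,\ell}
=(\nabla_\ell p^b)_y\big(\partial_{p^a_{y+e_\ell}}-\partial_{p^a_y}\big)
-(\nabla_\ell p^a)_y\big(\partial_{p^b_{y+e_\ell}}-\partial_{p^b_y}\big).
\end{gather*}
These vector fields are local, linear and annihilate $H$, so the process
and formula (\ref{dynkin}) are obtained as before.

Let $W^\ve=(W^\ve_a)_{a=1}^d$ be the Wigner distributions of the components
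$\psi^a$, with prefactor $(\ve/2)^d$ in place of $\ve/2$. All pairings now
include a sum over $a$. The collision operator is
\begin{gather*}
(Cf)_a(k)=\frac1{d-1}\sum_{b\ne a}\int_{\T^d}dk'\,
R(k,k')\big(f_b(k')-f_a(k)\big),\\
R(k,k')=16\sum_{\ell=1}^d\sin^2(\pi k_\ell)\sin^2(\pi k'_\ell).
\end{gather*}

\begin{theorem}
Assume that $\ve^d\langle\|\psi(0)\|_2^2\rangle_\ve\le E_0$, that each
component satisfies \emph{(b4)}, and that $W^\ve(0)$ converges to a vector
$\mu_0$ of positive measures. Then the conclusion of theorem \ref{th:main}
holds, with $\nabla\omega\cdot\nabla_xJ$ in place of $\omega'\partial_xJ$.
\end{theorem}

\begin{proof}
We repeat section \ref{sec:proof} with $\xi\in[-N,N]^d$ and with $\T$
replaced by $\T^d\times\{1,\dots,d\}$. Again $C$ is a symmetric jump
generator whose kernel is smooth and even in $k'$. Its total rate
$\phi(k)=8\sum_\ell\sin^2(\pi k_\ell)$ is at most $c\,\omega(k)$. Beyond
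this, the noise entered only through $S\hat p=-\phi\hat p$ and
(\ref{Skin}), which we now verify.

For $b\ne a$ we have
\[
(X^{ab}_{y,\ell})^2p^a_y=-(X^{ab}_{y,\ell})^2p^a_{y+e_\ell}
=2(\nabla_\ell p^a)_y .
\]
So $S$ acts on $p$ as twice the lattice Laplacian, which means
$S\hat p=-\phi\hat p$. Furthermore
\begin{gather*}
X^{ab}_{y,\ell}\,\hat p^a(k)=\int_{\T^d}dk'\,
e^{2\pi iy\cdot(k'-k)}\,r_\ell(k,k')\,\hat p^b(k'),\\
r_\ell(k,k')=(e^{-2\pi ik_\ell}-1)(e^{2\pi ik'_\ell}-1).
\end{gather*}
The product rule and Parseval's identity in $y$ give
\begin{multline*}
S\ek^a+(\phi_-+\phi_+)\ek^a\\
=\frac2{d-1}\sum_{b\ne a}\sum_{\ell=1}^d\int_{\T^d}dk'\,
r_\ell(k_-,k'_-)^*\,r_\ell(k_+,k'_+)\,\ek^b(k').
\end{multline*}
Since $\sum_\ell|r_\ell|^2=R$, this yields $S\ek\simeq2C\ek$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBJKO} G. Basile, C. Bernardin, M. Jara, T. Komorowski, S. Olla,
\emph{Thermal conductivity in harmonic lattices with random collisions},
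in: Thermal Transport in Low Dimensions, Lecture Notes in Physics 921,
Springer, 2016; arXiv:1509.02474.

\bibitem{BBO} G. Basile, C. Bernardin, S. Olla,
\emph{Momentum conserving model with anomalous thermal conductivity in low
dimensional systems}, Phys. Rev. Lett. \textbf{96} (2006), 204303.

\bibitem{BOS} G. Basile, S. Olla, H. Spohn,
\emph{Energy transport in stochastically perturbed lattice dynamics},
Arch. Ration. Mech. Anal. \textbf{195} (2010), 171--203; arXiv:0805.3012.

\bibitem{DZ} G. Da Prato, J. Zabczyk,
\emph{Stochastic Equations in Infinite Dimensions},
Cambridge University Press, 1992.

\bibitem{JKO09} M. Jara, T. Komorowski, S. Olla,
\emph{Limit theorems for additive functionals of a Markov chain},
Ann. Appl. Probab. \textbf{19} (2009), 2270--2300.

\bibitem{JKO15} M. Jara, T. Komorowski, S. Olla,
\emph{Superdiffusion of energy in a chain of harmonic oscillators with
noise}, Comm. Math. Phys. \textbf{339} (2015), 407--453; arXiv:1402.2988.

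\bibitem{KO} T. Komorowski, S. Olla,
\emph{Kinetic limit for a chain of harmonic oscillators with a point
Langevin thermostat}, J. Funct. Anal. \textbf{279} (2020);
arXiv:1910.00342.

\bibitem{KS} T. Komorowski, \L. St\c{e}pie\'n,
\emph{Long time, large scale limit of the Wigner transform for a system of
linear oscillators in one dimension}, J. Stat. Phys. \textbf{148} (2012),
1--37; arXiv:1108.0086.

\bibitem{Ku} T. G. Kurtz,
\emph{A limit theorem for perturbed operator semigroups with applications
to random evolutions}, J. Funct. Anal. \textbf{12} (1973), 55--67.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan,
\emph{Martingale approach to some limit theorems}, in: Papers from the Duke
Turbulence Conference, Duke Univ. Math. Ser. III, 1977.

\bibitem{SSS} K. Saito, M. Sasada, H. Suda,
\emph{$5/6$-superdiffusion of energy for coupled charged harmonic
oscillators in a magnetic field}, Comm. Math. Phys. \textbf{372} (2019),
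151--182; arXiv:1808.01040.

\end{thebibliography}

\end{document}
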